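\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathptmx}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\nil}{\varnothing}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\bd}{\partial}
\newcommand{\mc}[1]{\mathcal{#1}}

\begin{document}

\title{Attaching a 2--handle along a suture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Taylor's theorem on the effect of attaching a 2--handle along a suture of a taut sutured manifold. The original proof constructs a special kind of hierarchy, adapted to a band that contains the cocore of the handle. We observe that the band is a parameterizing surface of index two, and that for this reason an ordinary hierarchy already does what is needed.
\end{abstract}

\maketitle

\section{Introduction}

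Dehn filling rarely destroys tautness. Gabai \cite{G2} showed that, under mild hypotheses, at most one slope on a boundary torus can do so, and Lackenby \cite{L} bounded the number of times that such a slope meets an essential surface. Taylor \cite{T1} proved an analogue of Lackenby's inequality in which the filling is replaced by a 2--handle attached along a suture. His theorem has been applied to band sums \cite{T2}, closures of tangles \cite{T3}, Brunnian $\theta$-curves \cite{CT} and reducible handle additions \cite{Gu}. As far as we know, its only proof is the original one, which develops a theory of ``band-taut'' sutured manifolds and their hierarchies. The proof given here needs only the standard hierarchies of Scharlemann \cite{S1}.

Let $b$ be a suture of a sutured manifold $(N,\gamma)$. Write $N[b]$ for $N$ with a 2--handle attached along $b$, and $\beta$ for the cocore of the handle. A \defn{$b$-boundary compressing disc} for a surface $Q\subset N$ is a disc whose boundary is the union of an arc in $Q$ and an arc in $b$, and whose interior misses $Q\cup\bd N$. A class $y\in H_2(N[b],\bd N[b])$ is \defn{Seifert-like} for two boundary tori if $\bd y$ has non-zero projection to the first homology of each.

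\begin{maintheorem}[Taylor]
Let $(N,\gamma)$ be taut, and suppose that the two components of $R(\gamma)$ adjacent to $b$ are both thrice-punctured spheres or both once-punctured tori. Let $Q\subset N$ be a surface that is transverse to $\gamma$ and meets $b$, and none of whose components is a sphere or a disc disjoint from $\gamma$. Then at least one of the following holds.
\begin{enumerate}
\item $Q$ has a compressing disc or a $b$-boundary compressing disc.
\item The pair $(N[b],\beta)$ has a connected summand consisting of a lens space and a core of a genus one Heegaard splitting.
\item $(N[b],\gamma-b)$ is taut, and has a taut hierarchy $\mc H$ such that $\beta$ is properly isotopic to an arc embedded in the branched surface $B(\mc H)$, and also to an arc disjoint from the first surface of $\mc H$. That surface is conditioned. For thrice-punctured spheres it can be chosen in any non-zero class $y\in H_2(N[b],\bd N[b])$. For once-punctured tori it can be chosen in any class $y$ that is Seifert-like for the two resulting tori of $\bd N[b]$.
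\item $-2\chi(Q)+|\bd Q\cap\gamma|\geq 2|\bd Q\cap b|$.
\end{enumerate}
\end{maintheorem}

This is slightly stronger than the statement in \cite{T1}. We do not ask that $\bd Q$ meet the sutures efficiently, and we obtain $y$ rather than $\pm y$.

Several ideas below are Taylor's: doubling $\beta$ along a band, the analysis of a last manifold containing one or two arcs \cite[Section 8]{T1}, and the preliminary cut along a Seifert-like class \cite[Section 10]{T1}. We prove what we need of them, and use no result of \cite{T1}. Parameterizing surfaces and their index are due to Scharlemann \cite[Section 7]{S1}. What is new is Theorem \ref{thm:band}, together with the order of the argument.

\section{Motivation and Outline}

Gabai and Lackenby use a hierarchy that avoids the core of the filling torus. The core reaches the last manifold intact. There, either it can be erased without loss of tautness, or a simple count bounds the index of $Q$ from below. A hierarchy for $(N[b],\gamma-b,\beta)$, on the other hand, may chop $\beta$ into many arcs lying in a single component, and then the count fails.

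Taylor's remedy is to take two oppositely oriented copies $e_1,e_2$ of $\beta$, joined by a band $D$. He builds each decomposing surface so that it meets $D$ in a prescribed pattern and respects two copies of $Q$, and he proves that hierarchies of this kind exist. Two observations allow us to omit that construction.

The first is that $D$ is itself a parameterizing surface, of index $2$, and that index does not increase along a hierarchy. A piece of $D$ that runs along $k$ arcs has index at least $2k-2$. So at the end of an \emph{arbitrary} hierarchy for $e_1\cup e_2$, all pieces of $D$ but at most one are cancelling discs. It follows that one of $e_1,e_2$ can be erased, and that the pieces of the other can be placed in separate components.

The second is that $Q$ can be ignored until this has been done. Only one copy of $Q$ is carried down the hierarchy, and only after the other arc is gone.

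Section \ref{sec:sutured} states the results we quote. Section \ref{sec:param} proves the index inequality for an arbitrary hierarchy, and Section \ref{sec:bands} applies it to $D$. Section \ref{sec:comb} applies it to $Q$. Section \ref{sec:proof} finds the band in each of the two cases.

\section{Sutured Manifolds}\label{sec:sutured}

Manifolds and surfaces are compact and orientable, and $\eta$ denotes a regular neighborhood. A sphere that bounds a ball counts as compressible.

In a \defn{sutured manifold} $(M,\gamma,\beta)$, the boundary of $M$ is divided into annuli $A(\gamma)$ around the sutures $\gamma$, tori $T(\gamma)$, and $R(\gamma)=R_-\sqcup R_+$. The normal points inward on $R_-$ and outward on $R_+$, and each annulus is adjacent to both. For us, $\beta$ is always a possibly empty union of disjoint properly embedded arcs, each oriented and running from $R_-$ to $R_+$. We omit $\beta$ when it is empty. A \defn{product ball} is a 3--ball with one suture.

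For a connected surface $S$ put $x_\beta(S)=\max\{0,-\chi(S)+|S\cap\beta|\}$, and extend additively over components. A \defn{rival} of an oriented surface $S$ is a surface with the same boundary and the same class in $H_2(M,\bd S)$. We call $S$ \defn{$\beta$-taut} if $S-\beta$ is incompressible in $M-\beta$, each arc of $\beta$ meets $S$ with constant sign, and no rival has smaller $x_\beta$. The sutured manifold is \defn{taut} if $M-\beta$ is irreducible and $R_-$, $R_+$ and $T(\gamma)$ are $\beta$-taut. In the notation of the introduction, $(N,\gamma)$ is taut if and only if $(N[b],\gamma-b,\beta)$ is \cite[Lemma 2.3]{S2}.

Decomposing along an oriented surface $S$ produces $(M',\gamma',\beta')$, where $M'=M-\mathring\eta(S)$, the sutures $\gamma'$ are the double curve sum of $\gamma$ and $\bd S$, and $\beta'=\beta\cap M'$. The surface $S$ is \defn{conditioned} if:
\begin{itemize}
\item it meets $\beta$ only positively;
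\item in each component of $A(\gamma)\cup T(\gamma)$, its boundary consists of coherently oriented spanning arcs or of coherently oriented essential circles, circles in $A(\gamma)$ being oriented like $\gamma$;
\item no non-empty collection of circles of $\bd S\cap R(\gamma)$ is trivial in $H_1(R(\gamma),\bd R(\gamma))$.
\end{itemize}
A \defn{product disc} is a disc that misses $\beta$ and crosses $\gamma$ twice. Decomposing along one preserves tautness \cite[Lemma 4.2]{S1}. A \defn{product annulus} misses $\beta$ and has one end in each of $R_\pm$. It is \defn{trivial} if it is the frontier of a neighborhood of an arc in $M$.

We call $S$ \defn{admissible} if it is a product disc, a non-trivial product annulus, or a conditioned surface with no separating closed component. An admissible surface remains admissible when arcs of $\beta$ are erased. A \defn{taut hierarchy} is a sequence
\[
\mc H:\ (M,\gamma,\beta)\stackrel{S_1}{\to}(M_1,\gamma_1,\beta_1)\stackrel{S_2}{\to}\cdots\stackrel{S_n}{\to}(M_n,\gamma_n,\beta_n)
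\]
of decompositions of taut sutured manifolds along admissible surfaces, with $H_2(M_n,\bd M_n)=0$. The last condition makes $\bd M_n$ a union of spheres. The branched surface $B(\mc H)$ is obtained by collapsing each $\eta(S_i)$ to $S_i$ and smoothing $\bigcup S_i$ \cite[Construction 4.16]{G3}.

We rely on the following three theorems of Scharlemann.

\begin{theorem}[{\cite[Theorems 2.6 and 4.19]{S1}}]\label{thm:exist}
Every taut $(M,\gamma,\beta)$ has a taut hierarchy. The first surface may be taken to be a conditioned surface in any given non-zero class of $H_2(M,\bd M)$.
\end{theorem}

\begin{theorem}[{\cite[Corollary 3.9 and Lemma 4.2]{S1}}]\label{thm:up}
Consider a sequence of decompositions along admissible surfaces that begins with $(M,\gamma,\beta)$. Assume that no component of $M$ is a solid torus disjoint from $\gamma\cup\beta$. If the last term is taut, then every term is taut.
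\end{theorem}

\begin{theorem}[{\cite[Theorem 2.5]{S1}}, as used in the proof of Theorem 2.6 there]\label{thm:surface}
Let $(N,\gamma)$ be taut, let $R$ be a union of components of $R(\gamma)$, and let $\Sigma$ be a conditioned surface. There is a conditioned surface $S$, homologous to $\Sigma$ in $H_2(N,\bd N)$, such that $\bd S$ agrees with $\bd\Sigma$ outside a neighborhood of $\bd R$, and such that the double curve sum of $S$ with any collection of parallel copies of components of $R$ is taut.
\end{theorem}

We also record three elementary facts.

\begin{lemma}\label{lem:basic}\
\begin{enumerate}
\item[(a)] Let $Z$ be a rival of a $\beta$-taut surface $R$, with $|Z\cap\beta|=|R\cap\beta|$. If neither has a sphere component, then $\chi(Z)\leq\chi(R)$.
\item[(b)] Suppose that $M-\beta$ is irreducible and $R(\gamma)-\beta$ is incompressible in it. If a disc component of $R(\gamma)$ misses $\beta$, then its component of $M$ is a product ball missing $\beta$.
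\item[(c)] Let $(M,\gamma,\beta)$ be taut and $S$ admissible. On a component of $M$ that meets $\beta$, no curve of $\bd S$ bounds a disc in $\bd M-(\gamma\cup\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $x_\beta(Z)=-\chi(Z)+|Z\cap\beta|+d(Z)$, where $d$ counts the disc components that miss $\beta$. The same formula holds for $R$. Incompressibility of $R-\beta$ gives $d(Z)\leq d(R)$, and $x_\beta(R)\leq x_\beta(Z)$.

(b) By incompressibility the adjacent component of $R(\gamma)$ is also a disc missing $\beta$. The resulting sphere bounds a ball.

(c) The boundary of a product disc meets $\gamma$. For conditioned $S$, such a curve must lie in $A(\gamma)$, contradicting (b). If one end of a product annulus bounds such a disc, then so does the other, by incompressibility. The annulus and the two discs then bound a ball, and the annulus is trivial.
\end{proof}

When $\beta=\nil$, the last argument shows that admissible product annuli have essential ends. So in that case our taut hierarchies are hierarchies in the sense of \cite{T1}.

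\section{Parameterizing Surfaces}\label{sec:param}

Let $Q$ be a surface in the exterior of $\beta$ that is transverse to $\gamma$ and meets the annuli around $\beta$ in $\mu(Q)$ spanning arcs. Its \defn{index} is
\[
I(Q)=\mu(Q)+|\bd Q\cap\gamma|-2\chi(Q).
\]
Each component has even index, since $\bd Q$ passes between $R_-$ and $R_+$ exactly when it crosses a suture or runs along an arc. The only components of negative index are spheres and \defn{null discs}, that is, discs missing $\gamma\cup\eta(\beta)$. If there are none, $Q$ is a \defn{parameterizing surface}.

A \defn{$\beta$-boundary compressing disc} is an $m$-boundary compressing disc, where $m$ is a meridian of an arc of $\beta$. We call $Q$ \defn{tight} if it has no compressing disc, it has no $\beta$-boundary compressing disc, and each of its components runs along $\beta$. By an innermost circle argument, the first two properties survive the deletion of components that miss $\eta(\beta)$.

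The next lemma is a variant of \cite[Lemmas 7.5 and 7.6]{S1} in which $S$ is given in advance.

\begin{lemma}\label{lem:index}
Let $(M,\gamma,\beta)\stackrel{S}{\to}(M',\gamma',\beta')$ be a decomposition along an admissible surface, with both terms taut, and let $Q\subset M$ be tight. Then there is a tight $Q'\subset M'$ with $I(Q')\leq I(Q)$. It is obtained from $Q$ by
\begin{itemize}
\item isotopies and boundary compressions supported away from $\eta(\beta)$,
\item cutting along $S$, at a time when no circle of $Q\cap S$ bounds a disc in $Q$, and
\item deleting components that do not run along the arcs.
\end{itemize}
In particular, $Q'$ runs along each arc of $\beta'$ as many times as $Q$ runs along the arc of $\beta$ containing it.
\end{lemma}

\begin{proof}
Shrink $A(\gamma)$ to $\gamma$ and count $T(\gamma)$ as part of $R_+$. This changes $\gamma'$ only by an isotopy. Now each of $R_\pm(\gamma')$ is the union of $R_\pm(\gamma)\cap M'$ and one copy of $S$.

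We allow two moves, both supported away from $\gamma\cup\eta(\beta)$. One is isotopy. The other is a boundary compression, followed by deletion of the new component that misses $\eta(\beta)$, if there is one. The compression lowers the index by $2$, and the deletion raises it by at most $2$. The compression is undone by attaching a strip close to $\bd M$, and a compressing or $\beta$-boundary compressing disc can be kept away from that strip. So both moves preserve tightness and do not increase the index. Use them to minimize $(|\bd Q\cap\bd S|,|Q\cap S|)$ lexicographically.

We claim that $Q\cap M'$ has no null disc. Suppose that $F$ is one. Since $M'$ is taut, $\bd F$ bounds a disc $F'\subset R(\gamma')-\beta'$, and $F\cup F'$ bounds a ball in $M'-\beta'$. The disc $F'$ contains no closed curve of $\bd S$. Indeed, an innermost such curve would bound either a disc in $R(\gamma)-\beta$ or a disc component of $S$ missing $\beta$. By incompressibility of $R(\gamma)-\beta$, both cases contradict Lemma \ref{lem:basic}(c).

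If $\bd F$ lies in $S$, then so does $F'$, and pushing the ball through $S$ reduces $|Q\cap S|$. Therefore no circle of $Q\cap S$ bounds a disc in $Q$, and so $Q\cap M'$ is incompressible. Every component of $Q\cap M'$ inside the ball is then a null disc. Choose $F$ innermost, so that the interior of $F'$ misses $Q$.

Since $F$ is not a component of $Q$, the curves $\bd S$ meet $F'$ in at least one arc. An outermost arc cuts off a bigon that lies in $R(\gamma)$ or in $S$. In the first case isotope $Q$ across the bigon, and in the second boundary compress $Q$ along it. Either move reduces $|\bd Q\cap\bd S|$. This proves the claim.

Cutting along an arc of $Q\cap S$ raises $\chi$ by $1$, and each endpoint of the arc adds $1$ to $\mu+|\bd Q\cap\gamma|$. Cutting along a circle changes neither quantity. Hence $I(Q\cap M')=I(Q)$. By the claim, every component of $Q\cap M'$ has non-negative index. A $\beta'$-boundary compressing disc for $Q\cap M'$ would be a $\beta$-boundary compressing disc for $Q$. So deleting the components that miss $\eta(\beta')$ gives the required surface $Q'$.
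\end{proof}

\section{Bands and Hierarchies}\label{sec:bands}

A \defn{band} in $(M,\gamma)$ is an embedded rectangle $D$ of the following kind. It meets $\bd M$ in two opposite edges, its \defn{ends}, each of which crosses $A(\gamma)$ once. Each of the other two edges $e_1,e_2$, its \defn{sides}, runs from $R_-$ to $R_+$. Put $E=e_1\cup e_2$.

The corners of $D$ lie alternately in $R_-$ and $R_+$, so we can orient $D$ in such a way that $\bd D$ runs along both sides positively. The exterior of $E$ is the exterior of either side with a 1--handle attached, and $D$ is the cocore of that handle.

The first lemma covers the situations of \cite[Lemmas 9.1 and 10.2]{T1} together.

\begin{lemma}\label{lem:double}
Let $D$ be a band in $(M,\gamma)$. Suppose that:
\begin{enumerate}
\item[(a)] $M-e_1$ is irreducible, no sphere meets $e_1$ exactly once, and each component of $\bd M$ disjoint from $\gamma$ is incompressible in $M-e_1$;
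\item[(b)] $\chi(Z)\leq\chi(R_\pm)$ for every rival $Z$ of $R_\pm$ that has no sphere component and meets each side of $D$ exactly once.
\end{enumerate}
Then $(M,\gamma,E)$ is taut.
\end{lemma}

\begin{proof}
By (a), $M-E$ is irreducible and $T(\gamma)$ is $E$-taut. Also, a sphere that meets each side of $D$ at most once misses $E$.

Compressing $R_\pm$ in $M-E$ gives a rival of larger Euler characteristic. By (b) it has a sphere component, and this sphere misses $E$. So the compressing curve either bounds a disc in $R_\pm-E$, or lies on a torus component of $R_\pm$. The latter contradicts (a). Thus $R_\pm-E$ is incompressible. By Lemma \ref{lem:basic}(b), after setting aside product balls that miss $E$, we have $x_E(R_\pm)=2-\chi(R_\pm)$.

Let $Z$ be any rival of $R_\pm$. Tube it along $E$ until it meets each side once, and discard sphere components, which now bound balls. This does not increase $x_E$. By (b), we then have $x_E(Z)\geq 2-\chi(Z)\geq x_E(R_\pm)$.
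\end{proof}

A hierarchy for $(M,\gamma,e)$, with $e$ a single arc, \defn{isolates} $e$ if each component of $M_n$ contains at most one arc of $e\cap M_n$. The next theorem replaces the theory of band-taut hierarchies.

\begin{theorem}\label{thm:band}
Let $D$ be a band such that $(M,\gamma,E)$ is taut and no sphere meets $e_1$ exactly once. Let $\mc H$ be any taut hierarchy for $(M,\gamma,E)$. Then:
\begin{enumerate}
\item $e_1$ is properly isotopic to an arc disjoint from the first surface of $\mc H$.
\item For some $j\in\{1,2\}$, the hierarchy $\mc H$ can be extended by product discs to a taut hierarchy for $(M,\gamma,e_j)$ that isolates $e_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
The two endpoints of an arc of intersection of two oriented surfaces have opposite signs. Admissible surfaces meet $E$ only positively. Consequently:
\begin{enumerate}
\item[($*$)] If the boundary of an oriented surface runs along $E$ only positively, then no arc of its intersection with an admissible surface has both endpoints on $E$.
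\end{enumerate}
In particular, no arc of $S_1\cap D$ joins $e_1$ to $e_2$. So some arc in $D-S_1$ joins the two ends of $D$. This proves (1).

In the exterior of $E$, the disc $D$ is tight and has index $2+2-2=2$. Apply Lemma \ref{lem:index} at each step of $\mc H$, obtaining $D_n\subset M_n$ with $I(D_n)\leq2$. It is a union of discs, and its boundary runs along each arc of $E\cap M_n$ exactly once, in the positive direction.

Each component of $D_n$ runs along at most one subarc of $e_1$ and at most one subarc of $e_2$. This is true of $D$, and boundary compressions preserve it. Cutting along $S_i$ preserves it too: if one piece of a disc contained two different segments of the same arc, then some arc of intersection with $S_i$ would have both endpoints on that arc, contrary to ($*$).

Suppose that a component of $D_n$ runs along $k\geq1$ arcs. After each of them its boundary must cross a suture to return from $R_+$ to $R_-$, so its index is at least $2k-2$. Indices are even and sum to at most $2$. Hence, with at most one exception $\Delta$, every component is a \defn{cancelling disc}: it runs along one arc and crosses $\gamma_n$ once.

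The frontier of a neighborhood of a cancelling disc together with its arc is a product disc. Extend $\mc H$ by these product discs, keeping the notation $M_n$ for the last term. Each cancelled arc now lies alone in a product ball, which is taut with or without that arc. The only other arcs are those on $\Delta$. We claim that $(M_n,\gamma_n,e_j\cap M_n)$ is taut for some $j$. If there is no $\Delta$, either $j$ will do. If $\Delta$ runs along only one arc, take the side $e_j$ containing that arc.

Otherwise $\Delta$ runs along arcs $f_1\subset e_1$ and $f_2\subset e_2$, in a component $W$ of $M_n$. The rest of $\bd\Delta$ consists of two arcs, each crossing $\gamma_n$ once:
\begin{itemize}
\item $a_1$, from the terminal point of $f_1$ to the initial point of $f_2$;
\item $a_2$, from the terminal point of $f_2$ to the initial point of $f_1$.
\end{itemize}
Every sphere of $\bd W$ meets $E$, by irreducibility. If $a_1$ and $a_2$ lay on different spheres, a parallel copy of one of these would meet $e_1$ once. So $\bd W$ is a single sphere. By Lemma \ref{lem:basic}(b), each disc component of $R(\gamma_n)$ on it contains an endpoint of $f_1\cup f_2$.

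We show that there are exactly two such discs, and that they contain the two endpoints of one arc $f_j$. This is clear if $W$ has one suture. If it has more, no two of the discs are adjacent, so each $a_i$ has at most one endpoint in a disc. Hence there are exactly two discs, the other regions are annuli, and the discs contain one endpoint of $a_1$ and one of $a_2$.

If both discs lay in $R_+$, then on $W$ we would have $x_E(R_+)=0$ and $x_E(R_-)=2$. This is impossible, since sliding $\bd R_+$ across the sutures makes $R_+$ a rival of $R_-$. Likewise they do not both lie in $R_-$. So they contain one terminal point and one initial point. As these lie on different arcs $a_i$, they belong to the same $f_j$.

It follows that $(R(\gamma_n)\cap W)-f_j$ consists of annuli whose cores are meridians of $f_j$. These have norm zero, and they are incompressible because no sphere meets $e_j$ once. The exterior of $f_j$ is obtained by cutting the exterior of $f_1\cup f_2$ along $\Delta$, so it is irreducible. Thus $W$ is taut with the single arc $f_j$, and the claim is proved.

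By Theorem \ref{thm:up}, the extended sequence is a taut hierarchy for $(M,\gamma,e_j)$. It isolates $e_j$ by construction.
\end{proof}

\section{Combinatorics}\label{sec:comb}

Once the pieces of the arc are isolated, the count is the one in \cite[Lemma 8.3]{T1}, which follows Lackenby's for a knot.

\begin{theorem}\label{thm:count}
Let $e$ be an arc and let $\mc H$ be a taut hierarchy for $(M,\gamma,e)$ that isolates $e$. Assume that no sphere meets $e$ exactly once, and that no component of $M$ is a solid torus disjoint from $\gamma$. Suppose that there is a tight surface $Q$ with $I(Q)<2\mu(Q)$. Then either $(M,e)$ has a (lens space, core) summand, or $\mc H$ extends by product discs to a taut hierarchy for $(M,\gamma,\nil)$ whose branched surface contains an embedded arc properly isotopic to $e$.
\end{theorem}

\begin{proof}
Put $\mu=\mu(Q)$, and carry $Q$ down $\mc H$ using Lemma \ref{lem:index}. Let $W$ be a component of $M_n$ that contains an arc $f$ of $e$, and let $P$ be the part of the resulting surface in $W$. Then $P$ is tight, $\mu(P)=\mu$, and $I(P)\leq I(Q)<2\mu$.

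Each sphere of $\bd W$ meets $f$, and none meets it exactly once, so $\bd W$ is connected. Each disc component of $R(\gamma_n)$ on it contains an endpoint of $f$. Hence the sutures on $W$ are parallel curves separating the endpoints of $f$, and their number $g$ is odd. The exterior $V$ of $f$ in $W$ is irreducible and has torus boundary. On $\bd V$, each suture is parallel to the meridian $m$ of $f$.

No curve of $\bd P$ is both inessential in $\bd V$ and disjoint from $m$, since by incompressibility it would bound a component of $P$ missing $\eta(f)$. So an innermost bigon between $\bd P$ and $m$ could be pushed into $V$ to give an $f$-boundary compressing disc. Therefore $\bd P$ meets $m$ minimally, and so it meets each suture at least $\mu$ times. If $P$ has $d$ disc components, then $d\leq\mu$ and
\[
2\mu>I(P)\geq\mu+g\mu-2d.
\]
It follows that $g=1$ and $d\geq1$.

A disc of $P$ has essential boundary, so $V$ is a solid torus. Let its meridian meet $m$ minimally in $p\geq1$ points. If $p\geq2$, then $W$ is a punctured lens space and $f$ is a core, which gives the summand. If $p=1$, then $W$ is a product ball and $f$ is unknotted, so $f$ lies in a product disc of $(W,\gamma_n,\nil)$.

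Suppose that $p=1$ for every such $W$. The components of $M_n$ that miss $e$ are already taut, so $(M_n,\gamma_n,\nil)$ is taut. Extend $\mc H$ by the product discs just found. By Theorem \ref{thm:up}, the result is a taut hierarchy for $(M,\gamma,\nil)$. The arc $e$ is the union of arcs in these last discs and fibers of the neighborhoods $\eta(S_i)$. Collapsing the fibers embeds it in the branched surface.
\end{proof}

\section{Finding the Band}\label{sec:proof}

We now prove the Main Theorem. Assume that (1), (2) and (4) fail, and fix a class $y$ as in (3). Put $M=N[b]$, and let $\Pi_\pm\subset R_\pm(\gamma)$ be the components adjacent to $b$.

The sutured manifold $(M,\gamma-b,\beta)$ is taut. No sphere meets $\beta$ exactly once, since $b$ would then bound a disc in $N$ and $\Pi_+$ would be compressible. No component of $M$ is a solid torus disjoint from $\gamma-b$: the one containing $\beta$ has a suture or two boundary tori, and the others are taut.

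Regarded as a surface in $(M,\gamma-b,\beta)$, the surface $Q$ has $\mu(Q)=|\bd Q\cap b|$ and $I(Q)=|\bd Q\cap\gamma|-2\chi(Q)$. Delete its components that miss $b$, all of which have non-negative index. Then $Q$ is tight and $I(Q)<2\mu(Q)$.

\subsection{Thrice-punctured spheres}

Let $b,s_1,s_2$ be the sutures around $\Pi_+$, and let $b,t_1,t_2$ be those around $\Pi_-$. Some $s_i$ may coincide with some $t_k$, but we can number them so that $s_1\neq t_1$ and $s_2\neq t_2$. Exchanging the subscripts $1$ and $2$ throughout if necessary, we may assume that
\[
|\bd Q\cap s_2|+|\bd Q\cap t_2|\leq|\bd Q\cap s_1|+|\bd Q\cap t_1|.
\]
Let $e_1=\beta$. Slide its terminal point just across $s_1$, and its initial point just across $t_1$. This sweeps out a band $D$, whose other side we call $e_2$.

Equivalently, we can keep $\beta$ fixed and push $s_1$ and $t_1$ across its endpoints. This replaces $s_1$ by a parallel copy of $s_2$ in $\Pi_+$, and $t_1$ by a parallel copy of $t_2$ in $\Pi_-$. By the inequality above, it does not increase the number of points in which $\bd Q$ meets the sutures. So for each $j$, the sutured manifold $(M,\gamma-b,e_j)$ contains a tight surface $Q_j$ with $I(Q_j)<2\mu(Q_j)$.

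Since $(M,\gamma-b,e_1)$ is taut, hypothesis (a) of Lemma \ref{lem:double} holds, and (b) follows from Lemma \ref{lem:basic}(a). Thus $(M,\gamma-b,E)$ is taut. By Theorem \ref{thm:exist}, it has a taut hierarchy whose first surface is conditioned and represents $y$.

By Theorem \ref{thm:band}, $\beta$ is properly isotopic off that surface, and the hierarchy extends to one that isolates some $e_j$. Theorem \ref{thm:count}, applied to $Q_j$, now gives (3).

\subsection{Once-punctured tori}

Let $T_\pm\subset\bd M$ be the torus containing $\Pi_\pm$. Seifert-like classes exist. Indeed, the image of $H_2(M,\bd M)$ in $H_1(\bd M)$ is rationally Lagrangian, so it projects non-trivially to each of $H_1(T_\pm)$, and no group is the union of two proper subgroups.

We first cut along $y$, in order to bring sutures to the endpoints of $\beta$. Represent $y$ by a surface $\Sigma$ with conditioned boundary. On each of $T_\pm$, this boundary is a non-empty family of coherently oriented essential curves. Sliding these curves around $T_+$, across the endpoint of $\beta$, changes the algebraic intersection number $\Sigma\cdot\beta$ by any integer we wish. Make it zero, and tube along $\beta$ so that $\Sigma\subset N$.

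Apply Theorem \ref{thm:surface} in $(N,\gamma)$ with $R=R(\gamma)-(\Pi_+\cup\Pi_-)$. Discard the separating closed components of the resulting surface. This is harmless, since a union of components of a taut surface is taut. We obtain an admissible conditioned surface $S\subset M$ that represents $y$, misses $\beta$, and is incompressible in $N$.

Let $\gamma^1$ denote the sutured structure $\gamma-b$ on $M$. Let $\gamma^2$ be the structure obtained from it by moving $T_+$ to $R_-$ and $T_-$ to $R_+$. In either structure, decomposing along $S$ puts one suture in each annulus of $T_\pm-\bd S$. So up to isotopy the two decompositions give the same $(M_1,\gamma_1)$. Position its sutures to pass through the endpoints of $\beta$, and thicken $\beta$ to a band $D\subset M_1$. Number the sides so that $e_1$ has its terminal point on $T_+$. For each $j$ we then have a decomposition
\begin{equation}\label{eq:first}
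(M,\gamma^j,e_j)\stackrel{S}{\to}(M_1,\gamma_1,e_j).
\end{equation}
A small isotopy takes $Q$ to a tight surface $Q_j$ in $(M,\gamma^j,e_j)$, with the same index and the same $\mu$.

We check the hypotheses of Lemma \ref{lem:double} for $D\subset M_1$. The exterior of $\beta$ in $M_1$ is $N$ cut along $S$, so it is irreducible. The surface $R_\pm(\gamma_1)$ is isotopic in $N$ to the double curve sum of $S$ with $R\cap R_\pm(\gamma)$. It is therefore taut in $N$, and hence in $M_1-\beta$. Together with the incompressibility of $T(\gamma)$, this gives (a). Moreover, $\chi(R_+(\gamma))=\chi(R_-(\gamma))$ by tautness, and Euler characteristic is additive under double curve sum. So $\chi(R_+(\gamma_1))=\chi(R_-(\gamma_1))$.

For (b), let $Z$ be a rival of, say, $R_+(\gamma_1)$ that has no sphere component and meets each side of $D$ once. Then $Z$ meets each of the four edges of $D$ once. Hence $Z\cap D$ consists of circles and two arcs, and the arcs cut off opposite corners of $D$.
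\begin{itemize}
\item Suppose that these corners lie in $R_+(\gamma_1)$. Then some arc in $D-Z$ has the same endpoints as $\beta$, so $Z$ can be isotoped off $\beta$ keeping $\bd Z$ fixed.
\item Suppose that they lie in $R_-(\gamma_1)$. Slide $\bd Z$ across $A(\gamma_1)$ to $\bd R_-(\gamma_1)$, and add suitably oriented copies of $T(\gamma_1)$. This makes $Z$ a rival of $R_-(\gamma_1)$ without changing $\chi(Z)$. It can now be isotoped off $\beta$ in the same way.
\end{itemize}
Since $H_3(M_1,M_1-\beta)=0$, a rival in $M_1$ that misses $\beta$ is a rival in $M_1-\beta$. In both cases, Lemma \ref{lem:basic}(a) gives $\chi(Z)\leq\chi(R_\pm(\gamma_1))$. This proves (b), so $(M_1,\gamma_1,E)$ is taut.

By Theorems \ref{thm:exist} and \ref{thm:band}, for some $j$ there is a taut hierarchy for $(M_1,\gamma_1,e_j)$ that isolates $e_j$. Precede it by the decomposition \eqref{eq:first}. By Theorem \ref{thm:up}, the result is a taut hierarchy for $(M,\gamma^j,e_j)$.

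Theorem \ref{thm:count}, applied to $Q_j$, extends it to a taut hierarchy $\mc H$ for $(M,\gamma^j,\nil)$ with $\beta$ properly isotopic into $B(\mc H)$. The structures $\gamma^1$ and $\gamma^2$ have the same decomposition along $S$. So, by Theorem \ref{thm:up} again, $\mc H$ is a taut hierarchy for $(M,\gamma-b)$ whichever $j$ occurs. Its first surface $S$ is conditioned, represents $y$, and misses $\beta$. This gives (3) and completes the proof. \qed

\end{document}
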